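\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{\mathbb S^m}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Sharp bounds in the prescription of Gauss curvature]{Sharp bounds for Kantorovich potentials in the prescription of Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp quantitative form of the strong Kantorovich duality behind Alexandrov's theorem on Gauss curvature. If Alexandrov's condition holds with an angular margin $\alpha\to0$, the largest possible oscillation of the potentials is asymptotic to $\frac{\pi}{2\alpha}$ in each fixed dimension. Its supremum over all dimensions is asymptotic to $\frac{\pi}{4\alpha}\log\frac1\alpha$. When the uniform measure on $\Sm$ is replaced by an arbitrary one, the optimal order becomes $\alpha^{-(m+1)/2}$.
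\end{abstract}

\maketitle

\section{Introduction}

Alexandrov's theorem describes the measures that are Gauss curvatures of convex bodies. We determine how far from a ball the body can be, in terms of the room left in Alexandrov's condition. The answer comes from estimates on an optimal transport problem.

\subsection{The size of the solution to Alexandrov's problem}

Let $m\ge1$. We write $d$ for the distance and $\sigma$ for the uniform probability measure on $\Sm$, and $B$ for the closed unit ball of $\R^{m+1}$. A \emph{convex body} is a compact convex set $K\subset\R^{m+1}$ with $0$ in its interior. Its radial and support functions are $\rho$ and $h$, and
\[
R=\max\rho=\max h,\qquad r=\min\rho=\min h .
\]
We call $(n,x)\in\Sm\times\Sm$ a \emph{normal pair} of $K$ if $n$ is an outer normal at $\rho(x)x$, that is, if $h(n)=\rho(x)\langle n,x\rangle$. For $\sigma$-a.e.\ $n$ there is exactly one such $x$, denoted by $T(n)$. The \emph{curvature measure} of $K$ is $T_\sharp\sigma$.

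Alexandrov \cite{Al} proved that a probability measure $\mu$ is a curvature measure if and only if $\mu(\omega)<\sigma(\{d(\cdot,\omega)<\pi/2\})$ for every nonempty convex $\omega\subsetneq\Sm$. The body is then unique up to dilation.

For $0<\alpha<\pi/2$, we say that a pair $(\lambda,\mu)$ of Borel probability measures on $\Sm$ has \emph{margin} $\alpha$ if
\begin{equation}\label{margin}
\mu(F)\le\lambda(\{d(\cdot,F)\le\pi/2-\alpha\})\quad\text{for every closed }F\subset\Sm .
\end{equation}
Alexandrov's condition holds exactly when $(\sigma,\mu)$ has some margin \cite[Theorem 1.6]{Be}. Treibergs \cite{Tr} proved that $R/r$ is then bounded by a function of $m$ and $\alpha$. The best such bound is described by
\[
\Lambda_m(\alpha)=\sup\{\log(R/r)\;;\ K\subset\R^{m+1}\text{ is a convex body and }(\sigma,T_\sharp\sigma)\text{ has margin }\alpha\}.
\]

\begin{thm}\label{geom}
As $\alpha\to0$,
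\[
\Lambda_m(\alpha)\sim\frac{\pi}{2\alpha}\quad\text{for each }m\ge1,
\qquad\text{and}\qquad
\sup_{m\ge1}\Lambda_m(\alpha)\sim\frac{\pi}{4\alpha}\log\frac1\alpha .
\]
\end{thm}

\subsection{Optimal mass transport}

Let $c(n,x)=-\log\langle n,x\rangle$ if $\langle n,x\rangle>0$, and $c(n,x)=+\infty$ otherwise. Let $\Gamma(\lambda,\mu)$ be the set of probability measures on $\Sm\times\Sm$ with marginals $\lambda$ and $\mu$. By Strassen's theorem \cite{St}, \eqref{margin} is equivalent to the existence of a plan $\Pi\in\Gamma(\lambda,\mu)$ concentrated on
\[
\Delta_\alpha=\{(n,x)\;;\ \langle n,x\rangle\ge\sin\alpha\}.
\]
Let $\mathcal A$ be the set of pairs of Lipschitz functions with $\phi(n)+\psi(x)\le c(n,x)$ for all $n,x$. A convex body gives the pair $(\phi_K,\psi_K)=(-\log h,\log\rho)\in\mathcal A$, and
\[
\osc\phi_K=\osc\psi_K=\log(R/r).
\]

The main theorem of Bertrand's paper \cite[Theorem 1.5]{Be}, which goes back to Oliker \cite{Ol}, is the duality \eqref{dual} below for $\lambda=\sigma$, with uniqueness of the maximizer. It carries no estimate on that maximizer. Our main result supplies the optimal ones. Throughout, $C,c_0,\alpha_0$ are positive numerical constants, and $C_m,c_m$ are positive and depend only on $m$. A margin can always be decreased, so we only consider $\alpha\le\alpha_0$.

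\begin{thm}[Quantitative strong duality]\label{main}
Let $(\lambda,\mu)$ be any pair of probability measures on $\Sm$ with margin $\alpha\le\alpha_0$. Then
\begin{equation}\label{dual}
\max_{(\phi,\psi)\in\mathcal A}\Big\{\int\phi\,d\lambda+\int\psi\,d\mu\Big\}
=\min_{\Pi\in\Gamma(\lambda,\mu)}\int c\,d\Pi<+\infty ,
\end{equation}
and the maximum is attained by the pair of a convex body $K$ such that
\begin{equation}\label{gen}
\osc\phi_K\le C_m\,\alpha^{-(m+1)/2}.
\end{equation}
If $\lambda=\sigma$, then $K$ is unique up to dilation, and
\begin{align}
\osc\phi_K&\le\frac{\pi}{2\alpha}\Big(1+C_m\,\alpha^{\frac1{m(m+1)}}\log\frac1\alpha\Big),\label{fixed}\\
\osc\phi_K&\le\frac{\pi}{4\alpha}\log\min\Big\{m,\frac1\alpha\Big\}+\frac C\alpha\sqrt{\log\frac1\alpha}.\label{free}
\end{align}
\end{thm}

The exponent in \eqref{gen} and the constants $\pi/2$ and $\pi/4$ cannot be improved.

\begin{thm}\label{sharp}
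\begin{enumerate}
\item[(a)] For each $m$ and all small $\alpha$, there are measures $\lambda,\mu$ with smooth positive densities and margin $\alpha$ such that every maximizer in \eqref{dual} has $\osc\phi\ge c_m\alpha^{-(m+1)/2}$.
\item[(b)] For all $m$ and $\alpha$, $\ \Lambda_m(\alpha)\ge(\frac\pi2+\alpha)\cot\alpha-\log\sin\alpha$.
\item[(c)] $\displaystyle\liminf_{\alpha\to0}\frac{\alpha}{\log(1/\alpha)}\liminf_{m\to\infty}\Lambda_m(\alpha)\ge\frac\pi4$.
\end{enumerate}
\end{thm}

\subsection{Comments, related results, and organization of the paper}

The closest earlier result is the a priori estimate of Treibergs, which we quote from \cite[Section 3.2]{Be}. We know of no earlier determination of the growth of the best bound. The body in Theorem \ref{sharp}(b) is obtained by rotating an arc of logarithmic spiral. It is asymptotically extremal in each dimension, while (c) shows that it is far from extremal when the dimension is large compared with $1/\alpha$. We do not determine $\Lambda_m(\alpha)$ for a fixed $\alpha$, nor the best constant in \eqref{gen}.

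For a general $\lambda$, finding $K$ is the Gauss image problem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ}. Semenov \cite{Se} introduced a weak Alexandrov condition of the type \eqref{margin} in this setting. He solved the problem for absolutely continuous $\lambda$ and finitely supported $\mu$, and related the margin to the ratio of the radii. Bertrand \cite{Be2} solved it for absolutely continuous $\lambda$ and any $\mu$ not concentrated on a closed hemisphere. Semenov also observed that a single pair $(\lambda,\mu)$ may have solutions with arbitrarily large $R/r$. Thus \eqref{gen} can only be claimed for a well-chosen maximizer.

Several of our tools are borrowed. Applying the isoperimetric inequality to level sets is a classical scheme; see \cite{Ta}. The mean width is used to control nested families of convex bodies in \cite{LMV}, and Lemma \ref{width} adapts this idea. Lemma \ref{speed} rests on the Jacobian comparison of Heintze and Karcher \cite{HK}. The midpoint argument in Section \ref{sfree} is the proof of concentration from \cite{GM,ABV}.

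Section 2 deduces Theorem \ref{geom} from the other two theorems. Section 3 contains estimates valid for every convex body. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5. The appendix contains the proof of Lemma \ref{speed}.

\section{Proof of Theorem \ref{geom}}

We say that $K$ \emph{solves} $(\lambda,\mu)$ if some $\Pi_0\in\Gamma(\lambda,\mu)$ is concentrated on the normal pairs of $K$. For $\lambda=\sigma$, this means that $\mu$ is the curvature measure of $K$. The next lemma is standard; compare \cite[Sections 2 and 4.3]{Be}.

\begin{lemma}\label{solve}
Suppose that $K$ solves $(\lambda,\mu)$, with plan $\Pi_0$. Then \eqref{dual} holds and $(\phi_K,\psi_K)$ is a maximizer. Every maximizer $(\phi,\psi)$ satisfies $\phi(n)+\psi(x)=c(n,x)$ $\Pi_0$-a.e. If $\lambda$ has a positive density, then $\phi-\phi_K$ is constant.

Moreover, suppose that $K_j$ solves $(\lambda_j,\mu_j)$, that $r_0B\subset K_j\subset B$ for a fixed $r_0>0$, and that $\lambda_j\to\lambda$, $\mu_j\to\mu$ weakly. Then a subsequence of $(K_j)$ converges to a body that solves $(\lambda,\mu)$.
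\end{lemma}

\begin{proof}
We always have $\int\phi\,d\lambda+\int\psi\,d\mu\le\int c\,d\Pi$ for $(\phi,\psi)\in\mathcal A$ and $\Pi\in\Gamma(\lambda,\mu)$. Equality holds for $(\phi_K,\psi_K)$ and $\Pi_0$, because $c(n,x)=\phi_K(n)+\psi_K(x)$ on normal pairs. This gives the first two assertions.

If $\lambda$ has a positive density, then for a.e.\ $n$ both $c(\cdot,T(n))-\phi$ and $c(\cdot,T(n))-\phi_K$ are minimal at $n$. Hence the Lipschitz functions $\phi$ and $\phi_K$ have the same gradient a.e.

For the last assertion, extract a subsequence along which the bodies and the plans $\Pi_j$ converge. The functions $h_j,\rho_j$ converge uniformly. So the identity $\int(h_j(n)-\rho_j(x)\langle n,x\rangle)\,d\Pi_j=0$, whose integrand is nonnegative, passes to the limit.
\end{proof}

By this lemma, \eqref{fixed} and \eqref{free} apply to every body in the definition of $\Lambda_m(\alpha)$. They give the upper bounds in Theorem \ref{geom}. The lower bounds are Theorem \ref{sharp}(b) and (c).

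\section{Level sets of the radial function}

In this section $K$ is any convex body and $\psi=\log\rho$. Put $\tau_-=\log r$ and $\tau_+=\log R$. For $\tau\in\R$ and $0\le s<\pi/2$, define
\begin{align*}
F_\tau&=\{\psi\ge\tau\},\\
A^s_\tau&=\{n\in\Sm\;;\ \langle n,x\rangle<\sin s\text{ for all }x\in F_\tau\},\\
P_\tau&=\{n\in\Sm\;;\ (n,x)\text{ is a normal pair for some }x\text{ with }\psi(x)<\tau\}.
\end{align*}
The sets $A^s_\tau$ and $P_\tau$ are Borel and increase with $\tau$. Since $\langle n,x\rangle\le h(n)/\rho(x)$,
\begin{equation}\label{incl}
P_\tau\subset\{h<e^\tau\}\subset A^s_{\tau'}\qquad\text{whenever }e^{\tau'}\sin s\ge e^\tau .
\end{equation}
We write $|\cdot|$ also for Lebesgue measure, and extend $h$ to $\R^{m+1}$ by homogeneity.

\subsection{Three estimates}

\begin{lemma}\label{width}
For $s>0$, the set $\mathcal E_s=\{\tau\;;\ P_\tau\not\subset A^s_\tau\}$ has outer measure at most $C_m(\sin s)^{-(m+1)/2}$.
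\end{lemma}

\begin{proof}
Let $h_t$ be the support function of $K_t=(e^{-t}K)\cap B$, and let $W(t)=\int_{5B}h_t(\xi)\,d\xi$. The function $W$ is nonincreasing and $0\le W\le C_m$. We claim that if $(n,x)$ is a normal pair with $\psi(x)=t$ and $\langle n,x\rangle=u$, then
\begin{equation}\label{drop}
W(t)-W(t+1)\ge c_mu^{(m+1)/2}.
\end{equation}
Indeed, $x\in K_t$, whereas every $z\in K_{t+1}$ satisfies $|z|\le1$ and $\langle n,z\rangle\le u/e$. Consider the vectors
\[
\xi=a_1x+a_2n+w,\qquad a_1,a_2\in[1,2],\quad w\perp x,\quad |w|\le\sqrt u/2 .
\]
They lie in $5B$. They satisfy $h_t(\xi)\ge a_1+a_2u$ and
\[
h_{t+1}(\xi)\le|a_1x+w|+a_2u/e\le a_1+u/8+a_2u/e ,
\]
so that $h_t(\xi)-h_{t+1}(\xi)\ge u/2$. They fill a set of volume at least $c_mu^{(m-1)/2}$: if $u\le1/2$, keep only the vectors $w$ orthogonal to both $x$ and $n$, and if $u>1/2$, keep only $a_2=1$. This proves \eqref{drop}.

Set $a=\sin s$ and $\delta_j=W(j)-W(j+2)$, so that $\sum_{j\in\mathbb Z}\delta_j\le C_m$. Let $\tau\in\mathcal E_s$. There is a normal pair as above with $t<\tau$ and $n\notin A^s_\tau$. Then $e^tu=h(n)\ge e^\tau a$, and in particular $u>a$. With $j=\lfloor t\rfloor$, \eqref{drop} gives
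\[
0<\tau-j\le1+\log(u/a)\le(u/a)^{(m+1)/2}\le C_ma^{-(m+1)/2}\delta_j .
\]
Thus $\mathcal E_s$ is covered by intervals of total length at most $C_ma^{-(m+1)/2}$.
\end{proof}

\begin{lemma}\label{strip}
For $\tau\le\tau_+$, we have $\sigma(A^s_\tau)-\sigma(A^0_\tau)\le(m+1)s$.
\end{lemma}

\begin{proof}
The function $g(\xi)=\max_{x\in F_\tau}\langle\xi,x\rangle$ is convex on $\R^{m+1}$, and $|\nabla g|=1$ a.e. The part in $B$ of the cone over $A^s_\tau\setminus A^0_\tau$ lies in $\{0\le g\le s\}$. For $t>0$, the set $B\cap\{g=t\}$ lies on the boundary of a convex subset of $B$, so its area is at most that of $\Sm$, namely $(m+1)|B|$. The coarea formula concludes the proof.
\end{proof}

The third estimate, proved in the appendix, bounds from below the speed at which $A^s_\tau$ grows.

\begin{lemma}\label{speed}
For $s>0$, the nondecreasing function $V(\tau)=\sigma(A^s_\tau)$ satisfies
\[
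V'(\tau)\ge(\cos s)^{m-1}\,\sigma\big((P_\tau\cap A^s_\tau)\setminus A^0_\tau\big)\qquad\text{for a.e. }\tau .
\]
\end{lemma}

\subsection{Isoperimetry}

Let $v(b)$ be the measure of a cap of radius $b\in[0,\pi]$, so that $v'$ is proportional to $\sin^{m-1}$. Put $\rad E=v^{-1}(\sigma(E))$. The sine is concave on $[0,\pi]$ and increasing on $[0,\pi/2]$. Hence $v\ge bv'/m$ on $[0,\pi]$ and $v\le bv'$ on $[0,\pi/2]$. It follows that
\begin{equation}\label{caps}
v(b)/b^m\text{ is nonincreasing},\qquad v(b)\ge(b/\pi)^m,\qquad(\log v)'\ge1/2\text{ on }(0,\pi/2].
\end{equation}

The isoperimetric inequality on the sphere \cite{Le} states that passing from a nonempty Borel set to its $\delta$-neighbourhood increases $\rad$ by at least $\delta$, unless the value $\pi$ is reached. For $\tau\le\tau_+$, we have $A^s_\tau=\{d(\cdot,F_\tau)>\pi/2-s\}$ with $F_\tau\neq\emptyset$. Therefore
\begin{equation}\label{iso}
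\rad A^s_\tau\le\frac\pi2+s,\qquad\text{and}\qquad \rad A^{s'}_\tau\ge\rad A^s_\tau+s'-s\quad\text{if }s'>s\text{ and }A^s_\tau\ne\emptyset .
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Arbitrary measures}\label{sgen}

Let $\Pi\in\Gamma(\lambda,\mu)$ be concentrated on $\Delta_\alpha$. Let $L_0$ be the bound in Lemma \ref{width} for $s=\alpha$. By Lemma \ref{solve}, it suffices to find a body that solves $(\lambda,\mu)$ and has $\log(R/r)\le L_0$.

Let $\Pi_*$ be the normalized restriction of $\sigma\otimes\sigma$ to $\Delta_\alpha$. By the last part of Lemma \ref{solve}, we may replace $\Pi$ by $(1-\ep)\Pi+\ep\Pi_*$, and $\lambda,\mu$ by its marginals. So we assume that $\Pi$ charges every nonempty open subset of $\Delta_\alpha$.

Put $L=L_0+1$. The cost $c_L=\min\{c,L\}$ is Lipschitz. The classical duality theorem \cite[Theorem 5.10]{Vi} provides $\Pi_0\in\Gamma(\lambda,\mu)$ and continuous functions $\phi,\psi$, each the $c_L$-transform of the other, with $\phi(n)+\psi(x)=c_L(n,x)$ $\Pi_0$-a.e. Normalize them by $\max\psi=0$, and set $h=e^{-\phi}$, $\rho=e^\psi$. Then
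\[
h(n)=\max\Big\{\max_x\rho(x)\langle n,x\rangle,\ e^{-L}\Big\},\qquad
\frac1{\rho(x)}=\max\Big\{\max_n\frac{\langle n,x\rangle}{h(n)},\ \frac{e^{-L}}{\min h}\Big\}.
\]
The first formula says that $h$ is the support function of a convex body $K$ with $e^{-L}B\subset K\subset B$. In the second formula, the first term is the reciprocal of the radial function of $K$, hence at least $1$, and the other term is at most $1$. So $\rho$ is the radial function of $K$, and $\tau_+=0$. For $\Pi_0$-a.e.\ $(n,x)$,
\begin{equation}\label{trunc}
h(n)=\rho(x)\max\{\langle n,x\rangle,e^{-L}\}.
\end{equation}
Since $h\ge e^{-L}$, such a pair is normal as soon as $\psi(x)<0$.

Let $\tau\in(\tau_-,0)$, and suppose that $P_\tau\subset A^\alpha_\tau$. Since $\Pi(A^\alpha_\tau\times F_\tau)=0$, we get
\[
\mu(\{\psi<\tau\})\le\lambda(P_\tau)\le\lambda(A^\alpha_\tau)=\Pi(A^\alpha_\tau\times\{\psi<\tau\}).
\]
Hence $\Pi$ does not charge $(\Sm\setminus A^\alpha_\tau)\times\{\psi<\tau\}$. But take a small open ball $O$ centred at a boundary point of $\{\psi<\tau\}$. The nonempty open set $O\times(O\cap\{\psi<\tau\})$ lies both in that product and in $\Delta_\alpha$, a contradiction.

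Thus $(\tau_-,0)\subset\mathcal E_\alpha$, and Lemma \ref{width} gives $\log(R/r)\le L_0$. In particular $h>e^{-L}$ everywhere. Every pair satisfying \eqref{trunc} is therefore normal, and $K$ solves $(\lambda,\mu)$. This proves \eqref{dual} and \eqref{gen}. Uniqueness for $\lambda=\sigma$ follows from Lemma \ref{solve}.

\subsection{The uniform measure in fixed dimension}

In the rest of this section $\lambda=\sigma$, $\mu=T_\sharp\sigma$, and $\alpha\le\alpha_0$ with $\alpha_0$ small enough. We write
\[
\ell=\log(1/\alpha),\qquad M(\tau)=\sigma(P_\tau)=\mu(\{\psi<\tau\}),\qquad b(\tau)=\rad P_\tau .
\]
Applied to $F_\tau$, condition \eqref{margin} reads
\begin{equation}\label{hall}
M(\tau)\ge\sigma(A^\alpha_\tau).
\end{equation}

If $\tau_-<\tau\le\tau_+-2\ell$, then $\emptyset\ne P_\tau\subset A^{\alpha/2}_{\tau+2\ell}$ by \eqref{incl}. So \eqref{iso} and \eqref{hall} give $b(\tau)\le\pi/2+\alpha/2$ and $b(\tau+2\ell)\ge b(\tau)+\alpha/2$. Consequently
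\begin{gather}
b(\tau)\le\pi/2\quad\text{for }\tau\le\tau_+-4\ell,\label{top}\\
\big|\{\tau\in(\tau_-,\tau_+)\;;\ b(\tau)\le b_0\}\big|\le2\ell\,(2b_0/\alpha+1)\quad\text{for }b_0>0.\label{start}
\end{gather}

We shall also use two elementary facts about a nondecreasing function $f$ with values in $[0,H]$. For $L,\delta>0$,
\begin{equation}\label{cheb}
|\{f'\ge\delta\}|\le H/\delta,\qquad |\{\tau\;;\ f(\tau)-f(\tau-L)\ge\delta\}|\le LH/\delta .
\end{equation}

\begin{proof}[Proof of \eqref{fixed}]
Take $s=\alpha^{1/(m+1)}\in(\alpha,1)$. Remove from $(\tau_-,\tau_+)$ the set $\mathcal E_s$ and the set where $b\le2\pi s^{1/m}$. By Lemma \ref{width} and \eqref{start}, the removed measure is at most
\[
C_m\alpha^{-1/2}+C\ell s^{1/m}/\alpha\le C_m\ell s^{1/m}/\alpha .
\]

On $(\tau_-,\tau_+)$, define $Y(\tau)=\max\{\sigma(A^s_\tau)-(m+1)s,0\}$ and $y=v^{-1}\circ Y$. The function $y$ is nondecreasing. By Lemma \ref{strip} and \eqref{iso}, $y(\tau)\le\rad A^0_\tau\le\pi/2$.

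At a point $\tau$ that was not removed, we have $P_\tau\subset A^s_\tau$. By \eqref{caps}, $M(\tau)>2^ms\ge(m+1)s$. Hence $y(\tau)>0$ and $A^0_\tau\neq\emptyset$. Put $b_0=\rad A^0_\tau$. For a.e.\ such $\tau$, Lemma \ref{speed}, \eqref{hall} and \eqref{iso} give
\[
Y'(\tau)\ge(\cos s)^{m-1}\big(v(b_0+\alpha)-v(b_0)\big)\ge\alpha(\cos s)^{2m-2}\,v'(y(\tau)).
\]
The last step uses $\sin(b_0+t)\ge\sin b_0\cos t\ge\sin y(\tau)\cos s$ for $0\le t\le\alpha$.

Thus $y'\ge\alpha(\cos s)^{2m-2}$ at almost all the remaining points. By \eqref{cheb}, their measure is at most $\frac{\pi}{2\alpha}(1+C_ms^2)$. Adding the removed measure gives \eqref{fixed}.
\end{proof}

\subsection{The dimension-free estimate}\label{sfree}

We now prove \eqref{free}. Set
\[
\omega=\max\{\alpha,1/m\},\quad D=\ell^{3/2}\omega^{1/2},\quad s=\omega/\ell^2,\quad L=\log(D/\sin s),\quad\ep=\ell^{-1/2}.
\]
Then
\begin{equation}\label{lag}
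0<L\le\tfrac12\log\min\{m,1/\alpha\}+4\log\ell\le\ell .
\end{equation}
The idea is that $b$ gains almost $\alpha$ each time $\tau$ increases by $L$, except on a small set.

Call $\tau\in(\tau_-,\tau_+)$ \emph{slow} if
\[
\tau\le\tau_+-9\ell,\qquad b(\tau-5\ell)\ge1/\ell,\qquad b(\tau+5\ell)-b(\tau-5\ell)\le\ell\alpha .
\]
By \eqref{start} and \eqref{cheb}, the other points of $(\tau_-,\tau_+)$ have measure at most $C/\alpha$. For a slow $\tau$, we have $b(\tau+5\ell)\le\pi/2$ by \eqref{top}. With $M_-=M(\tau-5\ell)$ and $q=e^{m\ell^2\alpha}$, \eqref{caps} gives
\begin{equation}\label{window}
M(\tau+5\ell)\le qM_-,\qquad M_-\ge(\pi\ell)^{-m}\ge\alpha^m .
\end{equation}

For $E\subset\Sm$, let $\widetilde E=\{tn\;;\ \frac12\le t\le1,\ n\in E\}$. Its volume is $\chi\,\sigma(E)|B|$, where $\chi=1-2^{-m-1}\ge3/4$. We use the Brunn--Minkowski inequality in the form
\[
|(1-\vartheta)X_0+\vartheta X_1|\ge|X_0|^{1-\vartheta}|X_1|^\vartheta,\qquad 0<\vartheta<1 .
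\]

\medskip
\noindent\emph{Step 1: for every slow $\tau$,}
\begin{equation}\label{most}
\sigma(P_\tau\cap A^s_\tau)\ge v\big(b(\tau-L)-\alpha^2\big).
\end{equation}
Let $t=\tau-L$ and $Q=P_t\cap\{h\ge De^t\}$. We claim that $\sigma(Q)\le\alpha^3M_-$. We may assume that $Q\ne\emptyset$, which forces $D<1$.

Take $\xi_0\in\widetilde P_{\tau-5\ell}$ and $\xi_1\in\widetilde Q$. There is $z\in K$ with $|z|<e^t$ and $\langle\xi_1,z\rangle\ge De^t/2$. On the other hand, $\langle\xi_0,z\rangle\le h(\xi_0)\le\alpha^4e^t\le De^t/4$. Hence $|\xi_1-\xi_0|\ge D/4$. The midpoint $\xi$ of $\xi_0$ and $\xi_1$ therefore satisfies
\[
|\xi|\le\varrho:=(1-D^2/64)^{1/2},\qquad h(\xi)\le e^t .
\]
Either $|\xi|\le\alpha\varrho$, or $h(\xi/|\xi|)<2e^t/\alpha$. In the second case, $\xi/|\xi|\in A^\alpha_{\tau+3\ell}$ by \eqref{incl}. The Brunn--Minkowski inequality, \eqref{hall} and \eqref{window} now give
\[
\tfrac34\sqrt{M_-\,\sigma(Q)}\le\varrho^{m+1}(\alpha^{m+1}+qM_-)\le2q\,e^{-mD^2/128}M_- .
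\]
Since $mD^2=\ell^3\max\{m\alpha,1\}$, we obtain $\sigma(Q)\le8q^2e^{-mD^2/64}M_-\le\alpha^3M_-$, as claimed.

On $P_t\setminus Q$ we have $h<e^\tau\sin s$, so this set lies in $P_\tau\cap A^s_\tau$. Its measure is at least $(1-\alpha^3)v(b(t))$. The last inequality in \eqref{caps} then yields \eqref{most}.

\medskip
\noindent\emph{Step 2: reduction to stalled points.} Apply \eqref{cheb} to $\min\{b,\pi/2\}$. The slow points with $b(\tau)-b(\tau-L)\ge(1-\ep)\alpha$ have measure at most
\[
\frac{\pi L}{2(1-\ep)\alpha}\le\frac\pi{4\alpha}\log\min\Big\{m,\frac1\alpha\Big\}+\frac{C\sqrt\ell}\alpha ,
\]
by \eqref{lag}. Call the other slow points \emph{stalled}. It remains to show that they have measure at most $C/(\ep\alpha)$.

Let $\tau$ be stalled, and put $b_*=b(\tau)-\alpha\ge1/(2\ell)$. By \eqref{most},
\begin{equation}\label{stall}
\sigma(P_\tau\cap A^s_\tau)\ge v(b_*+\ep\alpha/2).
\end{equation}
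If $s\le\ep\alpha/4$, then \eqref{hall}, \eqref{iso} and \eqref{stall} give $b(\tau)\ge b_*+\ep\alpha/2+\alpha-s>b(\tau)$, which is absurd. So we may assume that $s>\ep\alpha/4$. This forces $\omega=1/m$, and hence
\[
s=\frac1{m\ell^2},\qquad q=e^{\alpha/s},\qquad m\alpha\le4\ell^{-3/2},\qquad(\cos s)^{m-1}\ge\frac12 .
\]
By \eqref{hall} and \eqref{iso}, $\sigma(A^0_\tau)\le v(b_*)$. Let $V(\tau)=\sigma(A^s_\tau)$. Lemma \ref{speed} and \eqref{stall} give, for a.e.\ stalled $\tau$,
\begin{equation}\label{Vprime}
V'(\tau)\ge\tfrac12\big(v(b_*+\ep\alpha/2)-v(b_*)\big)\ge\tfrac14\,\ep\alpha\,v'(b_*).
\end{equation}

\medskip
\noindent\emph{Step 3: for every stalled $\tau$, $V(\tau)\le Cv(b_*)$.} By \eqref{caps}, $M(\tau)\le(1+2\ell\alpha)^mv(b_*)\le2v(b_*)$. So it suffices to prove that $V(\tau)\le CM(\tau)$. If $s\le\alpha$, this follows from \eqref{hall}.

If $s>\alpha$, put $\vartheta=\alpha/(16s)\le1/16$. Consider $\xi=(1-\vartheta)\xi_0+\vartheta\xi_1$, where $\xi_0\in\widetilde P_{\tau-5\ell}$ and $\xi_1\in\widetilde{A^s_\tau}$. Then $3/8\le\frac12-2\vartheta\le|\xi|\le1$, and
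\[
\langle\xi,x\rangle\le\alpha^5+\vartheta s\le\alpha/8\qquad\text{for all }x\in F_\tau .
\]
Hence $\xi/|\xi|\in A^\alpha_\tau$. Also $1-(\frac12-2\vartheta)^{m+1}\le\chi+2\vartheta\le\chi e^{3\vartheta}$. The Brunn--Minkowski inequality, \eqref{hall} and \eqref{window} give
\[
M_-^{1-\vartheta}V(\tau)^\vartheta\le e^{3\vartheta}\sigma(A^\alpha_\tau)\le e^{3\vartheta}qM_- .
\]
Thus $V(\tau)\le e^3q^{1/\vartheta}M_-=e^{19}M_-\le e^{19}M(\tau)$.

\medskip
\noindent\emph{Conclusion.} The function $I=v'\circ v^{-1}$ is nonnegative and concave on $[0,1]$, and nondecreasing on $[0,1/2]$, because $I'(v(b))=(m-1)\cot b$. Step 3 therefore gives $I(V(\tau))\le Cv'(b_*)$. By \eqref{Vprime}, $(v^{-1}\circ V)'\ge c_0\ep\alpha$ at a.e.\ stalled point. By \eqref{cheb}, the stalled points have measure at most $C/(\ep\alpha)$. This proves \eqref{free} and completes the proof of Theorem \ref{main}.\qed

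\section{Proof of Theorem \ref{sharp}}

\subsection{A long chain of edges: proof of (a)}

Fix an integer $k\ge2$ and put $N=k^{m+1}-1$. List the points of
\[
\{0,\dots,k-1\}^{m-1}\times\{0,\dots,k^2-1\}
\]
as $(z_i,t_i)$, $0\le i\le N$, so that $t_i$ is nondecreasing and consecutive points are neighbours in $\mathbb Z^m$. To do this, follow a Hamiltonian path in each layer $\{t=\text{const}\}$, and reverse its direction from one layer to the next. For $1\le i\le N$, set
\[
f_i(z,t)=\begin{cases}
\frac79-\big|z-\frac{z_{i-1}+2z_i}3\big|^2+\frac23(t-t_i)&\text{if }t_i=t_{i-1},\\[3pt]
\frac43-|z-z_i|^2+\frac23(t-t_i)&\text{if }t_i=t_{i-1}+1,
\end{cases}
\]
and write $f_{ij}=f_i(z_j,t_j)$.

The pair $(f_{i,i-1},f_{ii})$ equals $(\frac13,\frac23)$ in the first case and $(\frac23,\frac43)$ in the second. In both cases $f_{ij}\le0$ for $j<i-1$. For $j\ge i$, we have $f_{ij}\le(1+t_j-t_i)f_{ii}$ and $t_j-t_i\le j-i$. Therefore
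\begin{equation}\label{edges}
2^{-j}f_{ij}\le2^{-i}f_{ii}\quad\text{for all }j,\qquad\text{with equality for }j=i-1,\ i .
\end{equation}

Let $Y_j=(1,\,z_j/k,\,(|z_j|^2-\frac23t_j)/k^2)\in\R^{m+1}$. Expanding the squares gives $f_{ij}=k^2\langle\nu_i,Y_j\rangle$, for vectors $\nu_i$ whose last coordinate is $-1$. All the norms $|\nu_i|$ and $|Y_j|$ lie in $[1,C_m]$. Put
\[
n_i=\nu_i/|\nu_i|,\qquad x_j=Y_j/|Y_j|,\qquad p_j=2^{-j}Y_j .
\]
Let $K$ be the convex hull of the points $p_j$ and of a sufficiently small ball centred at $0$. By \eqref{edges}, $n_i$ is an outer normal of $K$ at both $p_{i-1}$ and $p_i$. So $K$ solves the pair of marginals of
\[
\Pi=\frac1{2N}\sum_{i=1}^N\big(\delta_{(n_i,x_{i-1})}+\delta_{(n_i,x_i)}\big).
\]
By Lemma \ref{solve}, every maximizer for these marginals satisfies
\[
\psi(x_{i-1})-\psi(x_i)=c(n_i,x_{i-1})-c(n_i,x_i)=\log|p_{i-1}|-\log|p_i| .
\]
Summing over $i$ gives $\osc\psi\ge N\log2-C_m$.

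On the support of $\Pi$, we have $\langle n,x\rangle\ge c_mk^{-2}$. For small $\alpha$, we can thus choose $k$ of order $\alpha^{-1/2}$ so that $\Pi$ is concentrated on $\Delta_{2\alpha}$. Then $N\log2-C_m\ge c_m\alpha^{-(m+1)/2}$.

To obtain smooth positive densities, mollify $\Pi$ at scale $\ep$ in both variables, and mix the result with the plan $\Pi_*$ of Section \ref{sgen}, with weights $1-\ep$ and $\ep$. For small $\ep$, the marginals are smooth and positive and have margin $\alpha$. Let $K_\ep$ be the body of Section \ref{sgen} that solves them, with $R=1$. By \eqref{gen} and Lemma \ref{solve}, a subsequence converges, as $\ep\to0$, to a body that solves the marginals of $\Pi$. Hence $\osc\phi_{K_\ep}\ge\frac12c_m\alpha^{-(m+1)/2}$ for some small $\ep$. By Lemma \ref{solve} again, every maximizer for that $\ep$ has the same $\osc\phi$.\qed

\subsection{The spiral: proof of (b)}

Let $\theta=\pi/2-\alpha$. Define an even $2\pi$-periodic function $f$ by
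\[
f(t)=\cos t\quad\text{on }[0,\theta],\qquad f(t)=\cos\theta\;e^{-(t-\theta)\tan\theta}\quad\text{on }[\theta,\pi].
\]
It is $C^1$ except at $\pi$ modulo $2\pi$, where $f'$ jumps upwards. So $f''+f\ge0$ in the sense of distributions, and $f$ is the support function of a planar convex body with an axis of symmetry. Rotating about this axis gives a body in $\R^{m+1}$ with $h(n)=f(d(n,n_0))$, for a fixed pole $n_0$.

For a.e.\ $n$, we have $\tan d(n,T(n))=|\nabla\log h(n)|\le\tan\theta$. Hence $(\sigma,T_\sharp\sigma)$ has margin $\alpha$. Finally,
\[
\log(R/r)=-\log f(\pi)=(\pi-\theta)\tan\theta-\log\cos\theta ,
\]
which is the announced value.\qed

\subsection{High dimensions: proof of (c)}

Fix $\ep\in(0,1/4)$, and let $\alpha$ be small in terms of $\ep$. Put
\[
\delta=(1+3\ep)\alpha,\qquad N=\lfloor(\pi/2-2\ep)/\delta\rfloor,\qquad\varphi_k=\ep+k\delta\quad(1\le k\le N).
\]
For $m>N+2$, write $n=(y_0,y,w)\in\R\times\R^N\times\R^{m-N}$. Let $(e_k)$ be the standard basis of $\R^N$. The group $\{\pm1\}^N\times O(m-N)$ acts on $(y,w)$. Consider its orbits
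\[
X_k=\{(-\cos\ep\cos\varphi_k,\ \pm\sin\ep\;e_k,\ \cos\ep\sin\varphi_k\;u)\;;\ |u|=1\}\subset\Sm
\]
and the functions
\[
g_k(n)=\max_{x\in X_k}\langle n,x\rangle=\cos\ep\,(|w|\sin\varphi_k-y_0\cos\varphi_k)+\sin\ep\,|y_k| .
\]

Let $S(n)$ be the point of $X_k$ nearest to $n$, for the first $k$ such that $g_k(n)\ge\sin\alpha$. If there is no such $k$, let $S(n)=n$. This defines $S$ almost everywhere. Put $\mu=S_\sharp\sigma$. Then $(\sigma,\mu)$ has margin $\alpha$, the measure $\mu$ is invariant under the group, and
\begin{equation}\label{tail}
\mu\big(\Sm\setminus(X_1\cup\dots\cup X_k)\big)\le\sigma(\{g_k<\sin\alpha\}).
\end{equation}
The body with curvature measure $\mu$ is unique up to dilation, so it is invariant too. Hence $\rho$ takes a constant value $\rho_k$ on $X_k$.

Let $\eta=\ep\sqrt\alpha/2$. For $k<N$, define the open set
\[
O_k=\{g_j<0\text{ for all }j<k,\quad g_k<2\alpha,\quad g_{k+1}>\eta\sin\ep\}.
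\]
We claim that, for all large $m$,
\begin{equation}\label{laplace}
\sigma(O_k)>\sigma(\{g_k<\sin\alpha\})\qquad(1\le k<N).
\end{equation}
Both sets are defined by conditions on $(y_0,y)$ that do not depend on $m$. The law of $(y_0,y)$ has density proportional to $|w|^{m-N-2}$ on the unit ball of $\R^{N+1}$, where $|w|^2=1-y_0^2-|y|^2$. So it suffices to show that the supremum of $|w|$ is strictly larger on the first set than on the second.

On the second set, $|w|\sin\varphi_k-y_0\cos\varphi_k<\sin\alpha/\cos\ep\le\sin((1+\ep)\alpha)$. Since $y_0^2+|w|^2\le1$, this forces
\[
|w|\le\cos(t+\ep\alpha),\qquad\text{where }t=\varphi_k-(1+2\ep)\alpha\ge\ep .
\]
Now take a point with $y=\eta e_{k+1}$ and $(|w|,y_0)=\sqrt{1-\eta^2}\,(\cos t,\sin t)$. It belongs to $O_k$, because $\varphi_j<t$ for $j<k$ and $0<\varphi_k-t<2\alpha$. It also satisfies
\[
|w|\ge\cos t-\eta^2>\cos t-\ep\alpha\sin\ep\ge\cos(t+\ep\alpha).
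\]
This proves \eqref{laplace}.

Since $T_\sharp\sigma=\mu$, \eqref{tail} and \eqref{laplace} provide $n\in O_k$ with $T(n)\in X_1\cup\dots\cup X_k$. As $\langle n,T(n)\rangle>0$, we must have $T(n)\in X_k$. Therefore
\[
2\alpha\rho_k\ge h(n)\ge\rho_{k+1}\,\eta\sin\ep .
\]
Multiplying these inequalities gives, for all large $m$,
\[
\Lambda_m(\alpha)\ge(N-1)\Big(\frac12\log\frac1\alpha+\log\frac{\ep\sin\ep}4\Big).
\]
The lower limit in (c) is thus at least $\frac{\pi/2-2\ep}{2(1+3\ep)}$. Let $\ep\to0$.\qed

\section*{Appendix: proof of Lemma \ref{speed}}

Put $\theta=\pi/2-s$. Let $U(n)$ and $U_0(n)$ be the maxima of $\psi$ on the closed balls of centre $n$ and radii $\theta$ and $\pi/2$. Then $A^s_\tau=\{U<\tau\}$ and $A^0_\tau=\{U_0<\tau\}$. Write $Z_\tau=(P_\tau\cap A^s_\tau)\setminus A^0_\tau$. By the Lebesgue differentiation theorem, it suffices to prove that, for $\tau_1<\tau_2$,
\begin{equation}\label{integrated}\tag{A}
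(\cos s)^{m-1}\int_{\tau_1}^{\tau_2}\sigma(Z_\tau)\,d\tau\le\sigma(\{\tau_1\le U\le\tau_2\}).
\end{equation}

We first reduce to the case where $\psi$ is $C^\infty$. Approximate $K$ by smooth convex bodies. Then $\psi$, $U$ and $U_0$ converge uniformly, and $T$ converges a.e. The integral in \eqref{integrated} equals
\[
\int_{\Sm}\Big|\big\{\tau\in[\tau_1,\tau_2]\;;\ \max\{\psi(T(n)),U(n)\}<\tau\le U_0(n)\big\}\Big|\,d\sigma(n),
\]
so it converges. The right-hand side of \eqref{integrated} is upper semicontinuous. Hence we may assume that $\psi$ is smooth.

At a point $x$ with $\nabla\psi(x)\ne0$, put
\[
\nu=-\nabla\psi/|\nabla\psi|,\qquad\beta=\arctan|\nabla\psi|,\qquad\Phi_t(x)=\cos t\;x+\sin t\;\nu(x).
\]
The outer normal of $K$ at $\rho(x)x$ is $\Phi_{\beta(x)}(x)$. Let $\kappa_1,\dots,\kappa_{m-1}$ be the eigenvalues of $\xi\mapsto\nabla_\xi\nu$ on the tangent space of the level set of $\psi$ through $x$. Set
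\[
J_t(x)=\prod_{i=1}^{m-1}(\cos t+\kappa_i\sin t).
\]
The map $(x,t)\mapsto\Phi_t(x)$, with $x$ in a fixed level set, has Jacobian $|J_t|$. The map $\Phi_\theta$, on the open set $\{\nabla\psi\ne0\}$, has Jacobian $|J_\theta|$. Indeed, $d\Phi_\theta$ acts on the tangent space of the level set as $\cos\theta+\sin\theta\,\nabla\nu$. It sends $\nu$ to the unit vector $\cos\theta\,\nu-\sin\theta\,x$ plus a vector of that tangent space.

Let $G$ be the Borel set of noncritical points $x$ such that $d(\Phi_t(x),F_{\psi(x)})=t$ for some $t\in(\theta,\pi/2]$. For such $x$ and $t$, the set $F_{\psi(x)}$ avoids the open ball of centre $\Phi_t(x)$ and radius $t$. This has two consequences.

First, $\cot t+\kappa_i\ge0$ for all $i$. Since $\cot t\le\cot\theta$ and $\sin\theta=\cos s$, we get
\[
0\le J_t(x)\le(\cos s)^{1-m}J_\theta(x).
\]

Second, the closed ball of centre $\Phi_\theta(x)$ and radius $\theta$ lies in that open ball, except for the point $x$. So $x$ is the only maximum point of $\psi$ on this closed ball. It follows that $\Phi_\theta$ is injective on $G$, and that $U\circ\Phi_\theta=\psi$ on $G$.

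Now let $\tau\in(\tau_-,\tau_+)$ be a regular value of $\psi$, and let $n\in Z_\tau$. Then $t=d(n,F_\tau)$ lies in $(\theta,\pi/2]$. A point $x\in F_\tau$ nearest to $n$ satisfies $\psi(x)=\tau$ and $n=\Phi_t(x)$, so $x\in G$.

We claim that $t\ge\beta(x)$. Otherwise $n=a_1\Phi_{\beta(x)}(x)+a_2x$ with $a_1,a_2>0$. Every $z\in K$ with $|z|<e^\tau$ would then satisfy $\langle n,z\rangle<\langle n,e^\tau x\rangle$, which contradicts $n\in P_\tau$.

For a given $x$, the parameter $t$ is thus confined to an interval of length $\pi/2-\beta\le\cot\beta=1/|\nabla\psi|$. By the area formula,
\[
(\cos s)^{m-1}\,\mathcal H^m(Z_\tau)\le\int_{G\cap\{\psi=\tau\}}\frac{J_\theta}{|\nabla\psi|}\,d\mathcal H^{m-1}.
\]
By Sard's theorem, this holds for a.e.\ $\tau\in(\tau_-,\tau_+)$, and $Z_\tau$ is empty for $\tau\notin[\tau_-,\tau_+]$. Integrate in $\tau$, and use the coarea formula and the injectivity of $\Phi_\theta$ on $G$:
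\[
(\cos s)^{m-1}\int_{\tau_1}^{\tau_2}\mathcal H^m(Z_\tau)\,d\tau
\le\int_{G\cap\{\tau_1\le\psi\le\tau_2\}}J_\theta\,d\mathcal H^m
\le\mathcal H^m(\{\tau_1\le U\le\tau_2\}).
\]
This is \eqref{integrated}.\qed

\end{document}
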